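\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\act}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
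\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\title{Uniquely geodesic spaces need not be contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete metric space in which any two points are joined by exactly one geodesic need not be contractible, even if it is a separable manifold. More precisely, for every proper geodesic space $M$, the product metric of $M\times c_0$ becomes uniquely geodesic after a conformal change whose factor is arbitrarily close to $1$. It follows that every connected separable Hilbert manifold carries a complete uniquely geodesic metric, and that such metrics realise the homotopy type of every connected countable CW complex. We also construct a complete uniquely geodesic space that is locally a real tree and is not simply connected. This second example is necessarily non-separable: a separable, complete, uniquely geodesic space that is locally CAT$(0)$ is globally CAT$(0)$.
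\end{abstract}
\maketitle

\section{Introduction}

A metric space is \emph{uniquely geodesic} if any two of its points are joined by exactly one shortest path. (Precise definitions are given in Section~\ref{sec: prelim}.) Familiar examples are strictly convex normed spaces, Hadamard manifolds and CAT$(0)$ spaces, and the question of which topological spaces admit such a metric goes back at least to Bing \cite{Bing}. For proper spaces there is an immediate restriction. By the Arzel\`a--Ascoli theorem, unique geodesics depend continuously on their endpoints \cite[Corollary~I.3.13]{BH}, so sliding every point along its geodesic to a base point contracts the space. Continuous dependence is also a hypothesis of Alexandrov's patchwork theorem, which turns a local upper curvature bound into a global one when geodesics are unique \cite[Proposition~II.4.9]{BH}.

Without compactness, completeness guarantees much less. Unique geodesics may depend discontinuously on their endpoints \cite[Exercise~I.3.14]{BH}, and in a complete Riemannian Hilbert manifold shortest paths may fail to exist \cite{Atkin, Grossman}. On the positive side, Ekeland \cite{Ekeland} proved that in such a manifold a given point is joined to a generic point by a unique shortest path. Recently, Maier \cite{Maier} showed that a conformal change of the Riemannian metric can restore the existence of shortest paths between all pairs of points. In finite dimensions, conformal perturbations are a known way to obtain uniqueness in countably many minimisation problems at once; see, \emph{e.g.}, \cite{Schroeder}.

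A parallel picture appears in approximation theory. Nearest points in a closed subset of $\R^n$ are always unique only if the set is convex. By contrast, Klee \cite{Klee} found an infinite discrete subset of $\ell_1(\mathfrak c)$ in which every point of the space has a unique nearest point, and Bardamov and Skvortsov \cite{BS} have now found a non-convex subset of $\ell_2$ with this property. The corresponding question for geodesics is whether uniqueness alone still restricts the topology.

\begin{problem}\label{probl: main}
Is every complete uniquely geodesic metric space contractible? Is this true at least for separable spaces?
\end{problem}

The problem belongs to the folklore of metric geometry, and we do not know to whom it should be attributed. We have found no complete counterexample in the literature, separable or not. Our main result answers both questions in the negative. In its statement, $M\times c_0$ has the maximum metric, and $d_\rho$ is the length metric obtained by weighting arc length with $\rho$.

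\begin{mainth}\label{mainth: conformal}
Let $M$ be a proper geodesic space and $\e>0$. Then there is a Lipschitz function $\rho\colon M\times c_0\to[1-\e,1+\e]$ such that $(M\times c_0,d_\rho)$ is complete and uniquely geodesic.
\end{mainth}

When $M$ is a circle, this gives a complete separable Finsler manifold with fundamental group $\mathbb Z$ in which every pair of points is joined by exactly one shortest path. In comparison with \cite{Ekeland, Maier}, we obtain both existence and uniqueness for \emph{all} pairs, in a Finsler rather than a Riemannian setting. Since $M$ is arbitrary, uniqueness of geodesics turns out to impose no restriction at all on a connected Hilbert manifold.

\begin{mainth}\label{mainth: manifolds}
Every connected, separable, metrisable manifold modelled on $\ell_2$ admits a compatible metric that is complete and uniquely geodesic. Moreover, every connected countable CW complex is homotopy equivalent to a complete, separable, uniquely geodesic space.
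\end{mainth}

It is natural to ask next whether a curvature bound restores contractibility. For non-positive curvature, the answer depends on separability.

\begin{mainth}\label{mainth: trees}${}$
\begin{enumerate}
\item There is a complete uniquely geodesic space of cardinality $\mathfrak c$ that is not simply connected and whose open balls of radius $1/2$ are real trees.
\item Every separable, complete, uniquely geodesic space that is locally CAT$(0)$ is CAT$(0)$, and hence contractible.
\end{enumerate}
\end{mainth}

Thus, for complete spaces and the curvature bound $0$, the continuity assumption in the patchwork theorem is necessary in general and redundant in the separable case.
\smallskip

Let us describe the proof of Theorem~\ref{mainth: conformal}. We work in the larger space $M\times\ell_\infty$, where compactness provides shortest paths and a lexicographic rule selects one of them for each pair of endpoints. We cannot hope to make all the rejected paths longer than the selected ones (Remark~\ref{rmk: ties}). Instead, we force them to leave $M\times c_0$. At each stage we divide the almost shortest paths that the rule would reject into finitely many small families, and give each family a new coordinate. The conformal factor offers a small reward for raising this coordinate to a prescribed height, which pays off only for paths that follow the family from one end to the other. A rejected path is detected at infinitely many stages, so infinitely many of its coordinates become large. A selected path has no rejected subpath, and this keeps it in $M\times c_0$. The rewards change the metric, so the families have to be recomputed at every stage.

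The proof of Theorem~\ref{mainth: trees}(i) uses Klee's transfinite method \cite{Klee}, in the form developed for groups by De Bernardi, Russo and Somaglia \cite[Theorem~3.1]{DRS}: a point far from an orbit is brought close to it by adding a generator in a new direction. Here the new generators are free and act on a tree. The resulting construction is also a metric analogue of Tits' free construction of generalised polygons \cite{Tits}. Item (ii) applies Sierpi\'nski's theorem on continua to Voronoi cells, a device known from the theory of tilings \cite{DRS, KMZ}.
\smallskip

The paper is organised as follows. Section~\ref{sec: prelim} contains the facts on conformal metrics that we need and introduces the selection rule. Theorems~\ref{mainth: conformal} and~\ref{mainth: manifolds} are proved in Section~\ref{sec: main}, and Theorem~\ref{mainth: trees} in Section~\ref{sec: trees}. Section~\ref{sec: problems} lists some questions that we leave open.

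\section{Preliminaries}\label{sec: prelim}

We write $\N=\{1,2,\dots\}$, and $\mathfrak c$ for the cardinality of the continuum. A \emph{geodesic} from $x$ to $y$ in a metric space is an isometric embedding $\sigma$ of an interval $[0,L]$ with $\sigma(0)=x$ and $\sigma(L)=y$. The space is \emph{geodesic} (respectively, \emph{uniquely geodesic}) if for all $x,y$ there is at least one (respectively, exactly one) such $\sigma$. It is \emph{proper} if its closed balls are compact. Products always carry the maximum metric. For other standard notions we refer to \cite{BH}.
\smallskip

Let $(Z,d)$ be a geodesic space. By a \emph{path} we always mean a $1$-Lipschitz map $\gamma\colon[0,T]\to Z$, and we call $T=T(\gamma)\geq0$ its \emph{duration}. When comparing paths of different durations, we set $\gamma(t)\coloneqq\gamma(T)$ for $t>T$. For a continuous function $f$ on $Z$, put
\[ \act f\gamma\coloneqq\int_0^{T(\gamma)}f(\gamma(t))\,dt. \]
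This quantity is additive under concatenation of paths and invariant under reversal. Given a Lipschitz function $\rho\colon Z\to[1/2,3/2]$, we define
\[ d_\rho(x,y)\coloneqq\inf\{\act\rho\gamma\colon \gamma \text{ is a path from $x$ to $y$}\}. \]
Reparametrising a path by arc length does not increase $\act\rho\gamma$, so $d_\rho$ is the usual conformal length metric. Clearly,
\begin{equation}\label{eq: bilip}
(\inf\rho)\,d\leq d_\rho\leq(\sup\rho)\,d.
\end{equation}
A path $\gamma$ from $x$ to $y$ is a \emph{minimiser} if $\act\rho\gamma=d_\rho(x,y)$.

\begin{fact}\label{fact: minimisers}${}$
\begin{enumerate}
\item Minimisers are injective, and their subpaths are minimisers.
\item Reparametrisation by $r(t)=\int_0^t\rho(\gamma(s))\,ds$ is a bijection from the minimisers onto the geodesics of $(Z,d_\rho)$.
\item Two minimisers from $x$ to $y$ are equal if the image of one contains that of the other.
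\end{enumerate}
\end{fact}

\begin{proof}
If a subpath of a minimiser $\gamma$ could be improved, so could $\gamma$. Hence $d_\rho(\gamma(s),\gamma(t))=r(t)-r(s)>0$ for $0\leq s<t\leq T(\gamma)$. This proves (i) and shows that $\gamma\circ r^{-1}$ is a geodesic.

Conversely, let $\sigma\colon[0,L]\to(Z,d_\rho)$ be a geodesic. Put $\theta(r)\coloneqq\int_0^r ds/\rho(\sigma(s))$ and $\gamma\coloneqq\sigma\circ\theta^{-1}$. By continuity of $\rho$, the ratio $d_\rho(x,y)/d(x,y)$ tends to $\rho(z)$ when distinct points $x,y$ tend to $z$. Thus $d(\gamma(t),\gamma(t'))/|t-t'|\to1$ as $t'\to t$, so $\gamma$ is a path. Also $\act\rho\gamma=L$, so $\gamma$ is a minimiser. The two reparametrisations are mutually inverse, which gives (ii). Finally, (iii) follows from (ii), because a point of a geodesic is determined by its distance from the initial point.
\end{proof}

For the rest of this section and in the next one, $M$ is a proper geodesic space and $E$ denotes $\R^2$ with the maximum norm $|\cdot|$. We set
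\[ X\coloneqq M\times c_0(E)\subseteq Z\coloneqq M\times\ell_\infty(E). \]
Both spaces are complete and geodesic, and $X$ is isometric to $M\times c_0$. We group the coordinates in pairs because the spheres of $E$ are connected. Points of $Z$ are written $z=(p,u_1,u_2,\dots)$, with $p\in M$ and $u_i\in E$, and the coordinates of a path $\gamma$ are written $p(t),u_1(t),u_2(t),\dots$. A map from $[0,T]$ to $Z$ is a path exactly when each of its coordinates is $1$-Lipschitz.

For $k\geq0$, let $Q_k\colon Z\to Z$ replace $u_i$ by $0$ for all $i>k$. Its range $M\times E^k$ is proper and geodesic. Let $\tau$ be the topology of coordinatewise convergence on $Z$. We say that paths $\gamma_k$ \emph{converge} to a path $\gamma$ if $T(\gamma_k)\to T(\gamma)$ and each coordinate, including the one in $M$, converges uniformly on $[0,\infty)$.

\begin{fact}\label{fact: compact}
Every sequence of paths in $Z$ with bounded durations and bounded initial points has a convergent subsequence. If $\gamma_k\to\gamma$, then $\gamma_k(t_k)\to\gamma(t)$ in $\tau$ whenever $t_k\to t$, and $\act f{\gamma_k}\to\act f\gamma$ for every bounded $\tau$-continuous function $f$.
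\end{fact}

\begin{proof}
Apply the Arzel\`a--Ascoli theorem in each coordinate and diagonalise. The limit coordinates are uniformly bounded and $1$-Lipschitz, so they define a path in $Z$. The remaining claims follow from uniform convergence and dominated convergence, respectively.
\end{proof}

We can now introduce the selection rule. Let $(\p_j)_{j\in\N}$ enumerate the functions
\[ z\mapsto\max\{0,\,r-d(Q_kz,q)\}, \]
where $k\in\N$, $r\in(0,1)$ is rational, and $q$ ranges over a countable dense subset of $Q_k(Z)$. Each $\p_j$ takes values in $[0,1]$, is $\tau$-continuous and depends on finitely many coordinates. The sets $\{\p_j>0\}$ form a base of $\tau$.

\begin{definition}
Let $\rho\colon Z\to[1/2,3/2]$ be Lipschitz and $\tau$-continuous. A minimiser $\gamma$ from $x$ to $y$ is \emph{optimal} if the sequence $(\act{\p_j}\gamma)_{j\in\N}$ is lexicographically least among all minimisers from $x$ to $y$.
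\end{definition}

\begin{lemma}\label{lem: optimal}
For every such $\rho$ and all $x,y\in Z$, there is exactly one optimal minimiser from $x$ to $y$.
\end{lemma}

\begin{proof}
We may assume that $x\neq y$. Since $T(\gamma)\leq2\act\rho\gamma$, Fact~\ref{fact: compact} shows that the set $\Gamma_0$ of minimisers from $x$ to $y$ is non-empty and sequentially compact. Inductively, so is the set $\Gamma_j$ of elements of $\Gamma_{j-1}$ at which $\act{\p_j}\cdot$ is least. Choose $\gamma_j\in\Gamma_j$. The limit of a convergent subsequence belongs to every $\Gamma_j$, and is therefore optimal.

If $\gamma$ and $\gamma'$ are both optimal, then $\act{\p_j}\gamma=\act{\p_j}{\gamma'}$ for all $j$. Suppose that some point of $\gamma$ is outside the image of $\gamma'$, which is $\tau$-compact. Then some $\p_j$ is positive at that point and vanishes along $\gamma'$, so $\act{\p_j}\gamma>0=\act{\p_j}{\gamma'}$, a contradiction. Hence $\gamma=\gamma'$, by Fact~\ref{fact: minimisers}(iii).
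\end{proof}

\section{Uniquely geodesic metrics on \texorpdfstring{$M\times c_0$}{M x c0}}\label{sec: main}

In this section we prove Theorems~\ref{mainth: conformal} and~\ref{mainth: manifolds}. Both will follow from the next result, in which minimisers are understood in the space $Z$.

\begin{theorem}\label{thm: core}
For every $\e\in(0,1/8]$ there is a $\tau$-continuous, $2\e$-Lipschitz function $\rho\colon Z\to[1-\e,1+\e]$ with the following property: a minimiser joining two points of $X$ is contained in $X$ if and only if it is optimal.
\end{theorem}

We first construct $\rho$. The two implications are then proved in Propositions~\ref{prop: leave} and~\ref{prop: stay}.

\subsection{The conformal factor}
Fix a point $o\in M\times\{0\}$. Assign to each $n\in\N$ a \emph{type} $(j,m)\in\N\times\N$, so that every type occurs infinitely often. If $n$ has type $(j,m)$, its \emph{height} is
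\[ a_n\coloneqq\frac1{8jm}. \]
For each $c>0$, only finitely many types have height at least $c$.

We define by induction integers $0=k_1<k_2<\dots$, positive numbers $\e_n$, and functions $\rho_n\colon Z\to[1-\e,1+\e]$. Throughout, we write
\[ P_n\coloneqq Q_{k_n},\qquad Z_n\coloneqq P_n(Z),\qquad I_n\coloneqq\{k_n+1,\dots,k_{n+1}\}, \]
and each $\rho_n$ will be Lipschitz and satisfy $\rho_n=\rho_n\circ P_n$. Start with $\e_0\coloneqq\e$ and $\rho_1\coloneqq1$. Suppose that $k_n$, $\e_{n-1}$ and $\rho_n$ have been defined, and let $(j,m)$ be the type of $n$.

Call a path $\beta$ in $Z_n$ \emph{$n$-minimal} if
\[ \act{\rho_n}\beta\leq\big(1+\tfrac1n\big)\act{\rho_n}\alpha \]
for every path $\alpha$ in $Z_n$ with the same endpoints. Let $\B_n$ be the set of $n$-minimal paths $\beta$ with $T(\beta)\leq m$ and $d(\beta(0),o)\leq m$ for which there is an $n$-minimal path $\beta'$, with the same initial and final points, such that
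\begin{equation}\label{eq: rejected}
\act{\p_l}{\beta'}=\act{\p_l}\beta\quad(1\leq l<j),\qquad \act{\p_j}{\beta'}\leq\act{\p_j}\beta-\frac1m.
\end{equation}
Since $0\leq\p_j\leq1$, every $\beta\in\B_n$ satisfies $T(\beta)\geq1/m\geq8a_n$. We associate with $\beta$ the function
\[ h_\beta(t)\coloneqq\min\{a_n,\ t,\ T(\beta)-t\},\qquad 0\leq t\leq T(\beta). \]

As $Z_n$ is proper, the Arzel\`a--Ascoli theorem allows us to partition $\B_n$ into finitely many sets such that any two paths $\alpha,\beta$ in the same set satisfy
\begin{equation}\label{eq: small cell}
\sup_{t\geq0}d(\alpha(t),\beta(t))\leq\frac1n.
\end{equation}
Choose $k_{n+1}>k_n$ so that these sets can be listed as $(\C_i)_{i\in I_n}$; we allow empty sets in the list. For $i\in I_n$, define a subset of $Z_n\times\R$ by
\[ K_i\coloneqq\big(Z_n\times\{0\}\big)\cup\big\{(\beta(t),h_\beta(t))\colon\beta\in\C_i,\ 0\leq t\leq T(\beta)\big\}. \]
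For $z=(p,u_1,u_2,\dots)\in Z$, put
\begin{align*}
V_i(z)&\coloneqq\min\big\{1,\ \dist\big((P_nz,|u_i|),K_i\big)\big\},\\
W_i(z)&\coloneqq V_i(z)-\frac1n\min\{|u_i|,a_n\}.
\end{align*}
Thus $W_i$ consists of a penalty for leaving $K_i$ and a much smaller reward for raising $|u_i|$. Both functions depend only on $P_nz$ and $u_i$. Moreover, $V_i$ is $1$-Lipschitz and $0\leq V_i(z)\leq|u_i|$, while $W_i$ is $2$-Lipschitz and $|W_i|\leq1$. We complete the inductive step by setting
\[ \e_n\coloneqq\frac{\e_{n-1}}{2n^2|I_n|},\qquad\rho_{n+1}\coloneqq\rho_n+\e_n\sum_{i\in I_n}W_i. \]

We have $\e_n\leq\e_{n-1}/2$ and $\|\rho_{n+1}-\rho_n\|_\infty\leq\e_{n-1}/(2n^2)$. Hence the functions $\rho_n$ do take values in $[1-\e,1+\e]$, and they converge uniformly to a function $\rho$ with
\begin{equation}\label{eq: tail}
\|\rho-\rho_n\|_\infty\leq\frac{\e_{n-1}}{n^2}\qquad(n\in\N).
\end{equation}
The limit is $\tau$-continuous, and summing the Lipschitz constants shows that it is $2\e$-Lipschitz. From now on, minimisers are taken with respect to this $\rho$.

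\subsection{Two comparison lemmas}
The first lemma says that the $i$-th coordinate of a minimiser almost minimises $W_i$.

\begin{lemma}\label{lem: one coordinate}
Let $\gamma$ be a minimiser of duration $T$, and let $i\in I_n$. If a path $\tilde\gamma$ has the same duration and endpoints as $\gamma$, and differs from $\gamma$ only in the coordinate $u_i$, then
\[ \act{W_i}\gamma\leq\act{W_i}{\tilde\gamma}+\frac{2T}{n^2}. \]
\end{lemma}

\begin{proof}
Neither $\rho_n$ nor the functions $W_{i'}$ with $i'\in I_n\setminus\{i\}$ depend on $u_i$. Therefore, by \eqref{eq: tail} for $n+1$,
\[ 0\leq\act\rho{\tilde\gamma}-\act\rho\gamma\leq\e_n\big(\act{W_i}{\tilde\gamma}-\act{W_i}\gamma\big)+\frac{2T\e_n}{(n+1)^2}.\qedhere \]
\end{proof}

The second lemma rests on the fact that the norm of a vector in $c_0(E)$ is attained at some coordinate. We write $P_n\gamma$ for the path $P_n\circ\gamma$, which has the same duration as $\gamma$.

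\begin{lemma}\label{lem: projection}
Let $\gamma$ be a minimiser joining two distinct points $x,y\in X$. Then $P_n\gamma$ is $n$-minimal for all large $n$.
\end{lemma}

\begin{proof}
For all large $n$ we have $d(P_nx,P_ny)=d(x,y)$. Fix such an $n$, and let $\alpha$ be a path in $Z_n$ from $P_nx$ to $P_ny$. Then $T(\alpha)\geq d(x,y)>0$. Hence, interpolating affinely between $x$ and $y$ in each coordinate $u_i$ with $i>k_n$, we obtain a path $\tilde\alpha$ from $x$ to $y$ with $P_n\tilde\alpha=\alpha$.

By \eqref{eq: tail}, both $\rho/\rho_n$ and $\rho_n/\rho$ are at most $\lambda\coloneqq1+\frac1{4n}$. Consequently,
\[ \act{\rho_n}{P_n\gamma}=\act{\rho_n}\gamma\leq\lambda\act\rho\gamma\leq\lambda\act\rho{\tilde\alpha}\leq\lambda^2\act{\rho_n}{\tilde\alpha}=\lambda^2\act{\rho_n}\alpha. \]
Since $\lambda^2\leq1+\frac1n$, the proof is complete.
\end{proof}

\subsection{The minimisers that are contained in \texorpdfstring{$X$}{X}}

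\begin{proposition}\label{prop: leave}
Every minimiser contained in $X$ is optimal.
\end{proposition}

\begin{proof}
Suppose that a minimiser $\gamma\colon[0,T]\to X$ is not optimal; in particular, its endpoints are distinct. Let $\gamma'$ be the optimal minimiser with the same endpoints, and let $j$ be the first index with $\act{\p_j}{\gamma'}\neq\act{\p_j}\gamma$. Choose $m\in\N$ such that
\[ T\leq m,\qquad d(\gamma(0),o)\leq m,\qquad\act{\p_j}{\gamma'}\leq\act{\p_j}\gamma-\frac1m, \]
and put $a\coloneqq1/(8jm)$.

Let $n$ be a large integer of type $(j,m)$. By Lemma~\ref{lem: projection}, both $\beta\coloneqq P_n\gamma$ and $\beta'\coloneqq P_n\gamma'$ are $n$-minimal. Moreover, $\p_l\circ P_n=\p_l$ for $l\leq j$, so \eqref{eq: rejected} holds. Hence $\beta\in\B_n$, and $\beta\in\C_i$ for some $i\in I_n$. The image of $\gamma$ is a compact subset of $X$, so its coordinates tend to $0$ uniformly. Since $i>k_n$ and $n$ is large, we may assume that
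\[ |u_i(t)|\leq a/2\qquad(0\leq t\leq T). \]

We now improve $\gamma$ by changing $u_i$. Recall that $T\geq8a$. By the intermediate value theorem, there are $s\in[0,a/2]$ and $s'\in[T-a/2,T]$ with $|u_i(s)|=s$ and $|u_i(s')|=T-s'$. Write $u_i(s)=se$ and $u_i(s')=(T-s')e'$, where $e,e'\in E$ are unit vectors. Define $v\colon[0,T]\to E$ as follows.
\begin{itemize}
\item Outside $[s,s']$, let $v=u_i$.
\item On $[s,a]$, let $v(t)=te$; on $[T-a,s']$, let $v(t)=(T-t)e'$.
\item On $[a,T-a]$, let $v$ move from $ae$ to $ae'$ along the sphere of radius $a$ in $E$, with speed at most $1$. This is possible because the sphere is a square of perimeter $8a$, while $T-2a\geq6a$.
\end{itemize}
Then $v$ is $1$-Lipschitz and has the same endpoint values as $u_i$. Let $\tilde\gamma$ be the path obtained from $\gamma$ by replacing $u_i$ with $v$.

On $[s,s']$ we have $|v|=h_\beta$, so $V_i\circ\tilde\gamma$ vanishes there. We also have $|u_i|\leq h_\beta$ on $[s,s']$, because $u_i$ is $1$-Lipschitz and bounded by $a/2$. Thus $W_i\circ\tilde\gamma\leq W_i\circ\gamma$ on all of $[0,T]$, and on $[a,T-a]$ the difference is at least $a/(2n)$. Together with Lemma~\ref{lem: one coordinate}, this gives
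\[ \frac{3a^2}n\leq\act{W_i}\gamma-\act{W_i}{\tilde\gamma}\leq\frac{2T}{n^2}. \]
As $a$ and $T$ do not depend on $n$, this is false for large $n$.
\end{proof}

\begin{proposition}\label{prop: stay}
Every optimal minimiser with endpoints in $X$ is contained in $X$.
\end{proposition}

\begin{proof}
Let $\gamma\colon[0,T]\to Z$ be such a minimiser, and suppose that $\gamma(t_0)\notin X$. Then $T>0$, and there are $c>0$ and an infinite set $J\subseteq\N$ such that $|u_i(t_0)|\geq c$ for $i\in J$. For each $i$, let $n=n(i)$ be the integer with $i\in I_n$. All limits below are taken as $i\to\infty$ in $J$, so that $n\to\infty$ too. We shall repeatedly replace $J$ with an infinite subset.
\smallskip

\noindent{\bf Step 1: the penalty along $\gamma$ tends to zero.}
Since the endpoints of $\gamma$ are in $X$, we have
\[ \eta_i\coloneqq\max\{|u_i(0)|,|u_i(T)|\}\to0. \]
Replace $u_i$ with the affine function having the same endpoint values. This gives a path $\tilde\gamma$ along which $W_i\leq V_i\leq\eta_i$. By Lemma~\ref{lem: one coordinate},
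\[ \act{V_i}\gamma\leq\act{W_i}\gamma+\frac Tn\leq T\Big(\eta_i+\frac2{n^2}+\frac1n\Big)\to0. \]
The functions $V_i\circ\gamma$ are non-negative and $1$-Lipschitz on $[0,T]$, so they tend to $0$ uniformly. After discarding finitely many indices, we can therefore choose $\delta_i\to0$ with
\begin{equation}\label{eq: delta}
\max\Big\{\eta_i,\ \max_{[0,T]}V_i\circ\gamma\Big\}<\delta_i<\min\{1,c\}.
\end{equation}

\noindent{\bf Step 2: a subpath of $P_n\gamma$ follows an element of $\B_n$.}
Let $[s_i,t_i]$ be the largest interval containing $t_0$ on which $|u_i|\geq\delta_i$. Since $\eta_i<\delta_i$, we have $|u_i(s_i)|=|u_i(t_i)|=\delta_i$, whence $t_i-s_i\geq2(c-\delta_i)$. We may assume that $s_i\to s$ and $t_i\to t$. Then $s<t$, so $\gamma(s)\neq\gamma(t)$ by Fact~\ref{fact: minimisers}(i).

For $r\in[s_i,t_i]$, the point $(P_n\gamma(r),|u_i(r)|)$ has distance at least $\delta_i$ from $Z_n\times\{0\}$. By \eqref{eq: delta}, its distance from $K_i$ is less than $\delta_i$. Hence there are $\alpha\in\C_i$ and $\theta\in[0,T(\alpha)]$, depending on $r$, such that
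\begin{equation}\label{eq: follows}
d(P_n\gamma(r),\alpha(\theta))<\delta_i\qquad\text{and}\qquad\big||u_i(r)|-h_\alpha(\theta)\big|<\delta_i.
\end{equation}
Taking $r=t_0$ gives $a_n>c-\delta_i$. Only finitely many types have height at least $c/2$, so we may assume that all the integers $n(i)$ have the same type $(j,m)$. We may also assume that $2\delta_i$ is smaller than their common height.

Fix $\beta_i\in\C_i$. By \eqref{eq: small cell} and \eqref{eq: follows},
\begin{equation}\label{eq: near image}
\dist\big(P_n\gamma(r),\ \beta_i([0,m])\big)\leq\delta_i+\frac1n\qquad(s_i\leq r\leq t_i).
\end{equation}
If $r$ is $s_i$ or $t_i$, then \eqref{eq: follows} gives $h_\alpha(\theta)<2\delta_i<a_n$, so $\theta$ is within $2\delta_i$ of $0$ or of $T(\alpha)$. Thus each of $P_n\gamma(s_i)$ and $P_n\gamma(t_i)$ is within $3\delta_i+1/n$ of an endpoint of $\beta_i$. These two points converge in $\tau$ to the distinct points $\gamma(s)$ and $\gamma(t)$, so for large $i$ they are close to different endpoints.

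Let $\beta_i'$ be an $n$-minimal path related to $\beta_i$ as in \eqref{eq: rejected}. Reversing both paths if necessary, we obtain
\begin{equation}\label{eq: near ends}
d\big(P_n\gamma(s_i),\beta_i(0)\big)\to0,\qquad d\big(P_n\gamma(t_i),\beta_i(T(\beta_i))\big)\to0.
\end{equation}
Reversal does not affect $n$-minimality, \eqref{eq: rejected} or \eqref{eq: near image}.
\smallskip

\noindent{\bf Step 3: passing to the limit.}
We have $T(\beta_i)\leq m$, and $n$-minimality gives
\[ T(\beta_i')\leq2\act{\rho_n}{\beta_i'}\leq4\act{\rho_n}{\beta_i}\leq6m. \]
The initial points are within $2m$ of $o$. By Fact~\ref{fact: compact}, we may assume that $\beta_i\to\beta$ and $\beta_i'\to\beta'$. By \eqref{eq: near ends}, both limits are paths from $\gamma(s)$ to $\gamma(t)$. They satisfy \eqref{eq: rejected}, because $j$ and $m$ are fixed. Furthermore, \eqref{eq: near image} and Fact~\ref{fact: compact} show that $\gamma(r)$ lies on $\beta$ for every $r\in(s,t)$. Hence the image of $\beta$ contains $\gamma([s,t])$.

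By \eqref{eq: near ends}, the endpoints of $\beta_i$ can be joined in $Z_n$ by concatenating $P_n\gamma|_{[s_i,t_i]}$ with two paths whose durations tend to $0$. Since $\beta_i$ and $\beta_i'$ are $n$-minimal,
\[ \max\big\{\act{\rho_n}{\beta_i},\act{\rho_n}{\beta_i'}\big\}\leq\big(1+\tfrac1n\big)\Big(\act{\rho_n}{\gamma|_{[s_i,t_i]}}+o(1)\Big). \]
As $\rho_n\to\rho$ uniformly, it follows that $\act\rho\beta$ and $\act\rho{\beta'}$ are at most $\act\rho{\gamma|_{[s,t]}}$. Thus $\beta$ and $\beta'$ are minimisers, and Fact~\ref{fact: minimisers}(iii) shows that $\beta$ is the subpath $\gamma|_{[s,t]}$.

Finally, replace this subpath of $\gamma$ with $\beta'$. The result is a minimiser with the same endpoints as $\gamma$. By \eqref{eq: rejected}, the integrals of $\p_1,\dots,\p_{j-1}$ are unchanged, while that of $\p_j$ has decreased by at least $1/m$. This contradicts the optimality of $\gamma$.
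\end{proof}

This completes the proof of Theorem~\ref{thm: core}.

\subsection{Proofs of Theorems \ref{mainth: conformal} and \ref{mainth: manifolds}}

\begin{proof}[Proof of Theorem~\ref{mainth: conformal}]
We may assume that $\e\leq1/8$. Take $\rho$ from Theorem~\ref{thm: core} and restrict it to $X$. The resulting conformal metric on $X$ is complete, by \eqref{eq: bilip}.

Let $x,y\in X$. The optimal minimiser from $x$ to $y$ lies in $X$, so $d_\rho(x,y)$ has the same value whether it is computed with paths in $X$ or with paths in $Z$. Therefore the minimisers of the space $X$ are exactly the minimisers of $Z$ that are contained in $X$. By Theorem~\ref{thm: core} and Lemma~\ref{lem: optimal}, exactly one of them goes from $x$ to $y$. Fact~\ref{fact: minimisers}(ii), applied to $X$, shows that $(X,d_\rho)$ is uniquely geodesic.
\end{proof}

\begin{remark}\label{rmk: ties}
If $M$ is not contractible, some pairs of points of $M\times\{0\}$ must be joined by several minimisers in $Z$. Otherwise, by Fact~\ref{fact: compact}, the minimiser from $o$ to $(p,0)$ would depend continuously on $p$, and its first coordinate would define a contraction of $M$. So the construction does not remove ties. It places all but one of the tied paths outside $X$.
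\end{remark}

For Theorem~\ref{mainth: manifolds} we use four classical results. Here an \emph{$\ell_2$-manifold} is a separable metrisable manifold modelled on $\ell_2$; every such space is an absolute neighbourhood retract.
\begin{itemize}
\item Every countable CW complex, and every separable metrisable absolute neighbourhood retract, is homotopy equivalent to a countable locally finite simplicial complex \cite[Theorem~1]{Milnor}.
\item The product of a countable locally finite simplicial complex with $\ell_2$ is an $\ell_2$-manifold \cite{West}.
\item Connected $\ell_2$-manifolds of the same homotopy type are homeomorphic \cite{HS}.
\item The spaces $c_0$ and $\ell_2$ are homeomorphic \cite{Kadec}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{mainth: manifolds}]
Let $N$ be a connected $\ell_2$-manifold or a connected countable CW complex. Choose a countable locally finite simplicial complex $M$ that is homotopy equivalent to $N$. Realise $M$ in $\ell_1$ by barycentric coordinates, and give it the induced length metric, which is compatible with its topology.

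Points with disjoint supports are at distance $2$ in $\ell_1$. By local finiteness, each closed ball of radius $1$ in $M$ thus lies in a finite subcomplex, and so is compact. Hence $M$ is complete and locally compact, and by the Hopf--Rinow theorem \cite[Proposition~I.3.7]{BH} it is proper and geodesic.

Theorem~\ref{mainth: conformal} and \eqref{eq: bilip} now give a compatible, complete, uniquely geodesic metric on the separable space $M\times c_0$, which is homotopy equivalent to $N$. Moreover, $M\times c_0$ is an $\ell_2$-manifold. If $N$ is also one, the two spaces are homeomorphic.
\end{proof}

\section{Uniquely geodesic spaces of non-positive curvature}\label{sec: trees}

This section, which is independent of the previous one, contains the proof of Theorem~\ref{mainth: trees}. Recall that a \emph{real tree} is a geodesic space in which any two distinct points are joined by a unique arc. Real trees are CAT$(0)$, and their completions and increasing unions are again real trees. A \emph{line} is an isometric copy of $\R$.

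\begin{definition}
A pair $(\T,G)$ is \emph{admissible} if the group $G$ acts by isometries on the real tree $\T$, and every $g\in G\setminus\{1\}$ translates some line of $\T$ by a length greater than $2$. A pair $(\T',G')$ \emph{extends} $(\T,G)$ if $\T$ is a metric subspace of $\T'$, $G$ is a subgroup of $G'$, and the actions are compatible.
\end{definition}

Admissibility plainly passes to increasing unions and to completions. If $g$ translates a line through $x_0$ by $\ell$, then for every $x$ and $k\in\N$,
\[ k\,d(x,gx)\geq d(x,g^kx)\geq k\ell-2d(x,x_0). \]
Therefore every admissible pair satisfies
\begin{equation}\label{eq: displacement}
d(x,gx)>2\qquad(x\in\T,\ g\in G\setminus\{1\}).
\end{equation}
In particular, the action is free and $|G|\leq|\T|$.

\begin{lemma}\label{lem: extension}
Let $(\T,G)$ be admissible, with $|\T|=\mathfrak c$, and let $x,y\in\T$. Then there is an admissible extension $(\T',G')$, with $|\T'|=\mathfrak c$, such that $d(x,gy)\leq1$ for some $g\in G'$.
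\end{lemma}

\begin{proof}
We may assume that $d(x,gy)>1$ for all $g\in G$. Then the orbits $Gx$ and $Gy$ are disjoint. By \eqref{eq: displacement}, distinct points of $A\coloneqq Gx\cup Gy$ are at distance greater than $1$.

Let $G'$ be the free product of $G$ and an infinite cyclic group with generator $t$. The induced space $G'\times_G\T$ is a disjoint union of copies $g\T$ of $\T$, one for each coset $gG$, and $G'$ acts freely on it. For each $g\in G'$, attach a segment of length $1$ from $gx$ to $gty$. Let $\T'$ be the resulting length space, on which $G'$ acts by isometries. Collapsing every copy of $\T$ to a point gives the Bass--Serre tree $S$ of $G'$, viewed as an HNN extension of $G$ over the trivial subgroup \cite[Section~I.5]{Serre}. Hence $\T'$ is a real tree that contains each copy of $\T$ isometrically. Clearly, $|\T'|=\mathfrak c$ and $d(x,ty)=1$. Since $x$ and $y$ lie in different free orbits of $G'$, distinct new segments have no common endpoint.

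Let $g\in G'\setminus\{1\}$. If $g$ fixes a vertex of $S$, it is conjugate to an element of $G$, and so translates a line by more than $2$. Otherwise, as $G'$ preserves the orientation of the edges of $S$, the element $g$ translates a line of $S$ \cite[Section~I.6.4]{Serre}. Take the new segments that correspond to the edges of this line, and join consecutive ones by geodesics inside the copies of $\T$. This gives a line of $\T'$ translated by $g$. A period of this line contains a new segment and a geodesic between distinct points of a copy of $A$. Its length is therefore greater than $2$.
\end{proof}

\begin{theorem}\label{thm: tree}
There is an admissible pair $(\T,G)$, with $\T$ complete, $|\T|=\mathfrak c$ and $G\neq\{1\}$, such that for all $x,y\in\T$ exactly one $g\in G$ satisfies $d(x,gy)\leq1$.
\end{theorem}

\begin{proof}
Given an admissible pair whose tree has cardinality $\mathfrak c$, enumerate all pairs of points of the tree. Apply Lemma~\ref{lem: extension} to them in turn, taking unions at limit stages, and finally complete the resulting tree. Since $\mathfrak c^{\aleph_0}=\mathfrak c$, this operation yields an admissible extension whose tree is complete and has cardinality $\mathfrak c$. Any two points $x,y$ of the original tree satisfy $d(x,gy)\leq1$ for some $g$ in the new group.

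Now start from $(\T_0,G_0)\coloneqq(\R,3\mathbb Z)$. For $0<\alpha<\omega_1$, obtain $(\T_\alpha,G_\alpha)$ by applying this operation to the union of the preceding pairs. Let $(\T,G)$ be the union of the whole chain. Every countable subset of $\T$ lies in some $\T_\alpha$. Hence $\T$ is complete, and for all $x,y\in\T$ there is $g\in G$ with $d(x,gy)\leq1$. This $g$ is unique by \eqref{eq: displacement}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth: trees}\textup{(i)}]
Take $(\T,G)$ from Theorem~\ref{thm: tree}. Let $\pi\colon\T\to Y\coloneqq\T/G$ be the quotient map, and set
\[ d(\pi x,\pi y)\coloneqq\min_{g\in G}d(x,gy). \]
The minimum is attained exactly at the element $g$ with $d(x,gy)\leq1$. Thus $\pi$ preserves all distances not exceeding $1$, and it maps each open ball of radius $1/2$ isometrically onto an open ball of the same radius. It follows that these balls of $Y$ are real trees, that $Y$ is complete, and that $|Y|=\mathfrak c$. By \eqref{eq: displacement}, $\pi$ is a covering map. As $\T$ is contractible, $\pi_1(Y)\cong G\neq\{1\}$.

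Given two points of $Y$, choose lifts $x,y$ with $d(x,y)\leq1$. The geodesic from $x$ to $y$ projects to a geodesic of $Y$. Conversely, any geodesic from $\pi x$ to $\pi y$ lifts to a curve of length $d(x,y)$ starting at $x$. This curve ends at a point of $Gy$ within distance $1$ of $x$, which can only be $y$. Hence the lift is the geodesic from $x$ to $y$, and $Y$ is uniquely geodesic.
\end{proof}

For the second part we need two known results. By the Cartan--Hadamard theorem \cite[Theorem~II.4.1]{BH}, the universal cover of a complete, connected, locally CAT$(0)$ space is CAT$(0)$ in the induced length metric. By Sierpi\'nski's theorem \cite{Sierpinski}, if a compact interval is a countable union of pairwise disjoint closed sets, then only one of them is non-empty.

\begin{proof}[Proof of Theorem~\ref{mainth: trees}\textup{(ii)}]
Let $Y$ be a space as in the statement and $\pi\colon\tilde Y\to Y$ its universal cover. Then $\tilde Y$ is CAT$(0)$, hence geodesic, and $\pi$ preserves lengths. Being a connected and locally separable metric space, $\tilde Y$ is separable. Thus, for a fixed $o\in Y$, the discrete set $F\coloneqq\pi^{-1}(o)$ is countable. For $q\in F$, consider the closed set
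\[ D_q\coloneqq\{z\in\tilde Y\colon d(z,q)=d(\pi z,o)\}, \]
which contains $q$.

Let $z\in\tilde Y$, and lift the geodesic from $\pi z$ to $o$ to a curve starting at $z$. If $q$ is the final point of the lift, then $z\in D_q$. Conversely, if $z\in D_{q'}$, the geodesic from $z$ to $q'$ projects to a geodesic from $\pi z$ to $o$. There is only one such geodesic, so $q'=q$.

The sets $D_q$ therefore partition $\tilde Y$. If $F$ had two points, the geodesic joining them would contradict Sierpi\'nski's theorem. Hence $F$ is a singleton and $\pi$ is an isometry, so $Y$ is CAT$(0)$.
\end{proof}

\section{Open Problems}\label{sec: problems}

The spaces in Theorem~\ref{mainth: conformal} are separable but infinite-dimensional. The one in Theorem~\ref{mainth: trees}(i) is one-dimensional but not separable. We do not know whether the two advantages can be combined.

\begin{problem}
Is every complete, separable, uniquely geodesic space of finite topological dimension contractible?
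\end{problem}

The proof of Theorem~\ref{mainth: trees}(ii) needs the universal cover to be geodesic, and it only detects the fundamental group. It does not address positive upper curvature bounds.

\begin{problem}
Is every complete, separable, uniquely geodesic CAT$(1)$ space contractible?
\end{problem}

Finally, Section~\ref{sec: main} relies on the maximum norm, which lets one coordinate move without slowing down the others. The argument therefore does not apply to Riemannian metrics.

\begin{problem}
Is every complete, uniquely geodesic Riemannian Hilbert manifold contractible? For which infinite-dimensional Banach spaces in place of $c_0$ does Theorem~\ref{mainth: conformal} hold?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Atkin} C.~J. Atkin, \emph{The Hopf--Rinow theorem is false in infinite dimensions}, Bull. London Math. Soc. \textbf{7} (1975), 261--266.

\bibitem{BS} I.~Bardamov and Y.~Skvortsov, \emph{Nonconvex Chebyshev sets in real Hilbert spaces}, arXiv:2612.13653.

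\bibitem{Bing} R.~H. Bing, \emph{A convex metric with unique segments}, Proc. Amer. Math. Soc. \textbf{4} (1953), 167--174.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{DRS} C.~A. De~Bernardi, T.~Russo, and J.~Somaglia, \emph{Lattice tilings of Hilbert spaces}, arXiv preprint, May 2025.

\bibitem{Ekeland} I.~Ekeland, \emph{The Hopf--Rinow theorem in infinite dimension}, J. Differential Geom. \textbf{13} (1978), 287--301.

\bibitem{Grossman} N.~Grossman, \emph{Hilbert manifolds without epiconjugate points}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1365--1371.

\bibitem{HS} D.~W. Henderson and R.~Schori, \emph{Topological classification of infinite dimensional manifolds by homotopy type}, Bull. Amer. Math. Soc. \textbf{76} (1970), 121--124.

\bibitem{Kadec} M.~I. Kadec, \emph{Proof of the topological equivalence of all separable infinite-dimensional Banach spaces}, Funct. Anal. Appl. \textbf{1} (1967), 53--62.

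\bibitem{Klee} V.~Klee, \emph{Dispersed Chebyshev sets and coverings by balls}, Math. Ann. \textbf{257} (1981), 251--260.

\bibitem{KMZ} V.~Klee, E.~Maluta, and C.~Zanco, \emph{Tiling with smooth and rotund tiles}, Fund. Math. \textbf{126} (1986), 269--290.

\bibitem{Maier} L.~Maier, \emph{On conformal flexibility of completeness and minimizing geodesics on Hilbert manifolds}, arXiv:2607.24508.

\bibitem{Milnor} J.~Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem{Schroeder} J.~P. Schr\"oder, \emph{Uniqueness of shortest closed geodesics for generic Finsler metrics}, arXiv:1405.2756.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Sierpinski} W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. \textbf{13} (1918), 300--303.

\bibitem{Tits} J.~Tits, \emph{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. \textbf{43} (1977), 283--295.

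\bibitem{West} J.~E. West, \emph{Products of complexes and Fr\'echet spaces which are manifolds}, Trans. Amer. Math. Soc. \textbf{166} (1972), 317--337.

\end{thebibliography}

\end{document}
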